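\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\z}{\zeta}
\newcommand{\mcal}{{\mathcal M}}
\newcommand{\acal}{{\mathcal A}}
\newcommand{\fcal}{{\mathcal F}}
\newcommand{\tcal}{{\mathcal T}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\1}{{\mathbf 1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title[Tail expansion for the polymer endpoint]{A short proof of the tail expansion for the endpoint of a directed polymer}
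\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bothner--Liechty expansion, to all orders, for the tail of the density of $\tcal=\arg\max_{u\in\R}(\acal_2(u)-u^2)$, where $\acal_2$ is the Airy$_2$ process. The two factors in Schehr's formula for the density are estimated together by means of a scalar Riccati equation, and a single one-dimensional Laplace integral remains. The proof also corrects two numbers in arXiv:1212.3816: the constant prefactor must be multiplied by $2e/\pi^2$, and the first coefficient of the series is $13/4$ instead of $15/4$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A directed polymer in a random medium \cite{HH} is an up-right lattice path which is weighted according to the sum of independent random variables on the sites it visits. At zero temperature only the path with the largest sum survives. If the length of the path is prescribed but its endpoint is left free, one would like to know how far that endpoint can wander.

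The answer involves the Airy$_2$ process $\acal_2$ of Pr\"ahofer and Spohn \cite{PS}. Set
\begin{equation*}
\mcal=\max_{u\in\R}\big(\acal_2(u)-u^2\big),\qquad \tcal=\arg\max_{u\in\R}\big(\acal_2(u)-u^2\big).
\end{equation*}
The maximizer is almost surely unique \cite{CH}, and for geometric weights the rescaled energy and endpoint of the optimal path converge in law to $\mcal$ and $\tcal$ \cite{Joh}. The joint density $\hat P(m,t)$ of $(\mcal,\tcal)$ was computed by Moreno Flores, Quastel and Remenik \cite{MQR}. Schehr \cite{Sch} derived another expression by physical arguments, and Baik, Liechty and Schehr \cite{BLS} proved that the two agree.

We work with Schehr's expression. Let $q$ be the Hastings--McLeod solution \cite{HM}, the positive solution of $q''=sq+2q^3$ with $q(s)\sim\Ai(s)$ as $s\to+\infty$, and put
\begin{equation*}
v=s+2q^2-2q',\qquad E(s)=e^{-\int_s^\infty q(x)\,dx},\qquad \fcal_1(s)=E(s)^{1/2}e^{-\frac12\int_s^\infty(x-s)q(x)^2dx}.
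\end{equation*}
Thus $\fcal_1$ is the Tracy--Widom GOE distribution function \cite{TW}. With $\theta(\z)=\frac43\z^3+s\z$, let $\Phi=(\Phi_1,\Phi_2)^T$ be the solution of the Lax pair
\begin{equation}\label{lax}
\frac{\partial\Phi}{\partial\z}=\begin{pmatrix}4\z q&4\z^2+v+4q'\\-4\z^2-v&-4\z q\end{pmatrix}\Phi,\qquad
\frac{\partial\Phi}{\partial s}=\begin{pmatrix}q&\z\\-\z&-q\end{pmatrix}\Phi
\end{equation}
for which $\Phi=(\cos\theta,-\sin\theta)^T+O(\z^{-1})$ as $\z\to\pm\infty$. Define
\begin{equation*}
h(s,w)=\int_0^\infty\z\,\Phi_2(\z,s)e^{-w\z^2}d\z
\end{equation*}
for $w>0$, and by analytic continuation for other $w$. By \cite[Theorem 1.1]{BLS}, we have $\hat P(m,t)=4P(2^{2/3}m,2^{4/3}t)$, where
\begin{equation}\label{schehr}
P(s,w)=\frac4{\pi^2}\,\fcal_1(s)\int_s^\infty h(u,w)h(u,-w)\,du.
\end{equation}
The density of $\tcal$ is therefore
\begin{equation}\label{marginal}
\hat P(t)=2^{4/3}P(2^{4/3}t),\qquad P(w)=\int_{-\infty}^\infty P(s,w)\,ds.
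\end{equation}
We prove the theorem of Bothner and Liechty \cite[Theorem 1.1]{BL} in the following corrected form.

\begin{theo}\label{main}
Let $\varphi(t)=t^3-2t^{3/2}+3t^{3/4}$. As $t\to\infty$,
\begin{equation*}
\hat P(t)=\tau e^{-\frac43\varphi(t)}t^{-81/32}\left(1+\frac{13}{4t^{3/4}}+O(t^{-3/2})\right),
\end{equation*}
and the last factor has an asymptotic expansion to all orders in powers of $t^{-3/4}$. Here
\begin{equation*}
\tau=2^{-23/6}\pi^{-1/2}e^{9/4}e^{\frac12\z'(-1)},
\end{equation*}
where $\z'(-1)$ refers to the Riemann zeta-function.
\end{theo}

\begin{cor}\label{main2}
As $t\to\infty$,
\begin{equation*}
\mathbb P(|\tcal|>t)=\frac\tau2\,e^{-\frac43\varphi(t)}t^{-145/32}\left(1+\frac{13}{4t^{3/4}}+O(t^{-3/2})\right).
\end{equation*}
\end{cor}

\begin{rem}
In \cite{BL}, which we always quote in its arXiv version, the prefactor is given as $2^{-29/6}\pi^{3/2}e^{5/4}e^{\frac12\z'(-1)}$ and the first coefficient as $15/4$. Theorem \ref{main} shows that these two values are incorrect, and Appendix \ref{app} locates the errors. The function $\varphi$, the powers of $t$ and the form of the series are exactly as in \cite{BL}.
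\end{rem}

\begin{rem}
Decay of the form $e^{-ct^3}$ was predicted in \cite{HHZ}, and bounds of this order were proved in \cite{CH,QR}. The value $c=4/3$ was found in \cite{Sch}. For exponential last passage percolation it was later obtained by Agarwal and Basu \cite{AB}. The only earlier derivation of the full expansion that we know is that of \cite{BL}. There $h(s,w)$ is expanded through the Taylor series of $\Phi$, normalized by a Riemann--Hilbert problem, while $h(s,-w)$ is expanded through Airy asymptotics and a resolvent kernel. This leads to two families of Laplace integrals, one of them two-dimensional, and calls for control of the resolvent as $s\to-\infty$.

We use instead a differential equation in $w$. It turns the leading behavior of $h$ at \emph{fixed} $s$, which follows from dominated convergence, into a complete expansion that is \emph{uniform} in $s$, for both signs of $w$ at once. The equation is an instance of a known correspondence: Joshi, Kitaev and Treharne \cite{JKT} showed that a Laplace transform connects the Flaschka--Newell and Jimbo--Miwa Lax pairs for Painlev\'e II. Related transforms appear in \cite{LW}. Passing to a Riccati equation is a classical device in asymptotics. The first step of Section \ref{largeexp}, and the scale $u\approx-2\sqrt w$ used there, are taken from \cite{BL}.
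\end{rem}

Besides \eqref{schehr} we quote two sets of published facts, both of which are also used in \cite{BL}. One is the formula \eqref{Phi} for $\Phi$ below. The other describes the limit $s\to-\infty$. By \cite{HM,DZ},
\begin{equation}\label{qas}
q(s)=\sqrt{|s|/2}\,\Big(1-\tfrac18|s|^{-3}+\cdots\Big),
\end{equation}
a complete asymptotic series in $|s|^{-3}$ which may be differentiated termwise. By \cite{BBD},
\begin{equation}\label{bbd}
E(s)\sim2^{-1/2}e^{-\frac{\sqrt2}3|s|^{3/2}},\qquad \fcal_1(s)\sim\tau_1|s|^{-1/16}e^{g(s)},
\end{equation}
where $g(s)=-\frac1{24}|s|^3-\frac1{3\sqrt2}|s|^{3/2}$ and $\tau_1=2^{-11/48}e^{\frac12\z'(-1)}$.

The paper is organized as follows. Section \ref{ode} derives the differential equations, the limits at fixed $s$ and a rough global bound. Section \ref{uniform} contains the Riccati argument. Theorem \ref{main} is proved in Section \ref{largeexp}, and Corollary \ref{main2} in Section \ref{proofcor}. The letter $C$ stands for positive constants which do not depend on $s$ or $w$.

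\section{Differential equations for $h(s,w)$}\label{ode}

We pair $h$ with the function
\begin{equation*}
k(s,w)=\int_0^\infty\Phi_1(\z,s)e^{-w\z^2}d\z,\qquad w>0.
\end{equation*}
Let $\B_s$ be the operator on $L^2[0,\infty)$ with kernel $\Ai(x+y+s)$. The operators $\1\pm\B_s$ are invertible, and we set
\begin{equation*}
K_\pm=\pm(\1\mp\B_s)^{-1}\Ai(\cdot+s),\qquad m_\pm(\z)=1+\int_0^\infty e^{2i\z x}K_\pm(x)\,dx.
\end{equation*}
Proposition 2.1 of \cite{BLS}, in which $K_\pm$ is written $R\pm Q$, states that for real $\z$ and $s$
\begin{equation}\label{Phi}
\Phi_1=\re\big(e^{i\theta}m_-\big),\qquad\Phi_2=-\im\big(e^{i\theta}m_+\big).
\end{equation}

We need very little about $K_\pm$. The identity $\pm K_\pm=\Ai(\cdot+s)+\B_sK_\pm$ and the Cauchy--Schwarz inequality show that $\|K_\pm\|_{L^1}$ is finite and locally bounded in $s$. Hence $m_\pm$ is analytic in the upper half-plane, is bounded and continuous on its closure, and tends to $1$ uniformly as $\im\z\to\infty$. For $s\ge0$ the same identity gives
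\begin{equation*}
\|K_\pm\|_{L^1}\le\big(1+\|K_\pm\|_{L^1}\big)\int_s^\infty\Ai(x)\,dx.
\end{equation*}
Since $\int_0^\infty\Ai=\frac13$, we get $|m_\pm|\le\frac32$ for $s\ge0$, and $m_\pm\to1$ as $s\to+\infty$. The $s$-equation in \eqref{lax} at $\z=0$ then yields
\begin{equation}\label{origin}
\Phi(0,s)=(E(s),0)^T.
\end{equation}

\begin{prop}\label{system}
The functions $k$ and $h$ extend to entire functions of $w$, and
\begin{align}
4k_w&=vk+(2w+4q)h,&4h_w&=\big(1-qv+\tfrac12vw\big)k+(w^2+2s-v)h,\label{weq}\\
k_s&=qk+h,&h_s&=\tfrac14vk+\tfrac12wh.\label{seq}
\end{align}
For $w<0$, with $m_\pm$ evaluated at $\xi+i|w|/2$,
\begin{equation}\label{neg}
\binom kh=\frac12\,e^{\frac{w^3}{12}+\frac{sw}2}\int_{\R}\binom{m_-}{(\frac w2+i\xi)\,m_+}e^{i\theta(\xi)-|w|\xi^2}d\xi.
\end{equation}
\end{prop}

\begin{proof}
On the real line, $\z\mapsto-\z$ takes $e^{i\theta}m_\pm$ to its complex conjugate. So for $w>0$ and $c=0$, \eqref{Phi} gives
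\begin{equation*}
\binom kh=\frac12\int_{\R+ic}\binom{m_-}{i\z m_+}e^{i\theta(\z)-w\z^2}d\z.
\end{equation*}
For $\z=\xi+ic$ the exponent is
\begin{equation*}
i\theta(\xi)-(4c+w)\xi^2-2ic(2c+w)\xi+\tfrac43c^3+wc^2-sc.
\end{equation*}
By Cauchy's theorem we may therefore take any $c\ge0$. The resulting integral is analytic for $\re w>-4c$ and locally bounded in $(s,w)$. This proves that $k$ and $h$ are entire in $w$, and the choice $c=-w/2$ gives \eqref{neg}.

By analytic continuation it suffices to prove \eqref{weq}, and \eqref{seq} in integrated form, for $w>0$. Integrate the formulas in \eqref{lax} for $\partial_\z\Phi_2$ and $\z\,\partial_\z\Phi_1$ against $e^{-w\z^2}$ over $(0,\infty)$. Integration by parts on the left produces no boundary terms, and we find
\begin{equation*}
2wh=4k_w-vk-4qh,\qquad-k-2wk_w=-4qk_w-4h_w+(v+4q')h.
\end{equation*}
As $4q'-4q^2=2s-2v$, this is \eqref{weq}. The $s$-equation in \eqref{lax} gives $k_s=qk+h$ and $h_s=k_w-qh$, which is \eqref{seq}.
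\end{proof}

\begin{prop}\label{rough}
For fixed $s$,
\begin{align}
k&\sim\tfrac{\sqrt\pi}2E\,w^{-1/2},&wh/k&\to-v/2&&\text{as }w\to+\infty,\label{plus}\\
h&\sim-\tfrac{\sqrt\pi}4|w|^{1/2}e^{\frac{w^3}{12}+\frac{sw}2},&wk/h&\to2&&\text{as }w\to-\infty.\label{minus}
\end{align}
Moreover, for all $s\in\R$ and $w\ge1$,
\begin{equation}\label{global}
|h(s,w)h(s,-w)|\le Ce^{-\frac{w^3}{12}-\frac{sw}2+C|s|}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{origin} and \eqref{lax}, the functions $\Phi_1$ and $\Phi_2/\z$ tend to $E$ and $-vE$ as $\z\to0$, and both are bounded on $\R$. Rescaling $\z$ by $\sqrt w$ in the definitions of $k$ and $h$, we obtain \eqref{plus} by dominated convergence. The same rescaling in \eqref{neg} gives \eqref{minus}.

Let $\rho=(k^2+h^2)^{1/2}$ and $w\ge1$. For $s\ge0$, the bound $|m_\pm|\le\frac32$ gives
\begin{equation}\label{rho}
\rho(s,w)\le Cw^{-1/2},\qquad\rho(s,-w)\le Cw^{1/2}e^{-\frac{w^3}{12}-\frac{sw}2}.
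\end{equation}
For $s\le0$ the function $v$ is bounded, by \eqref{qas}. Since $q>0$, \eqref{seq} gives for every real $w$
\begin{equation*}
\rho\rho_s=qk^2+\big(1+\tfrac v4\big)kh+\tfrac w2h^2\ge\big(\tfrac12\min(w,0)-C\big)\rho^2.
\end{equation*}
Integrating from $s$ to $0$, we see that \eqref{rho} holds for $s\le0$ with an additional factor $e^{C|s|}$. This proves \eqref{global}.
\end{proof}

\section{Uniform expansion of $h(s,w)$ as $w\to\pm\infty$}\label{uniform}

For $s\le-1$ we introduce the scaled quantities
\begin{equation*}
\la=|s|^{1/2},\qquad\de=\la^{-3},\qquad a=q/\la,\qquad b=\la v,\qquad\ep=\la/w.
\end{equation*}
By \eqref{qas}, $a$ and $b$ have complete asymptotic series in $\de$,
\begin{equation}\label{ab}
a=\tfrac1{\sqrt2}\big(1-\tfrac18\de^2+\cdots\big),\qquad b=\tfrac1{\sqrt2}\big(1-\tfrac{\sqrt2}4\de+\cdots\big).
\end{equation}
In particular $(a,b,\de)$ stays in a bounded set. This is the source of the uniformity in the next statement.

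\begin{prop}\label{product}
There are polynomials $p_n$ in $(a,b,\de)$, beginning with
\begin{equation*}
p_0=b,\qquad p_1=2-2a^2b^2+b^2+\tfrac12b^3\de,
\end{equation*}
with the following property. For each $N\ge1$ there is $\ep_0>0$ such that, uniformly for $s\le-1$ and $0<\ep\le\ep_0$,
\begin{equation*}
h(s,w)h(s,-w)=\frac{\pi E(s)}{16\la w}\,e^{-\frac{w^3}{12}-\frac{sw}2}\bigg(\sum_{n=0}^{N-1}p_n\ep^n+O(\ep^N)\bigg).
\end{equation*}
\end{prop}

\begin{proof}
Fix $s\le-1$ and allow $\ep=\la/w$ to have either sign. A prime now means $d/d\ep$, so that $w\partial_w=-\ep\,d/d\ep$. Put
\begin{equation*}
\al_+=\tfrac b2+(1-ab)\ep,\qquad\al_-=2+4a\ep,\qquad\gamma=1-2(1+b\de)\ep^2.
\end{equation*}
In this notation \eqref{weq} reads
\begin{equation}\label{weq2}
4k_w=vk+w\al_-h,\qquad4h_w=\ep^{-1}\al_+k+(v+w^2\gamma)h.
\end{equation}
Consider the real ratios $y_+=-\la wh/k$ for $\ep>0$ and $y_-=wk/h$ for $\ep<0$. By \eqref{plus} and \eqref{minus}, they are defined for small $|\ep|$ and $y_\pm\to\al_\pm(0)$ as $\ep\to0$. By \eqref{weq2}, they solve the Riccati equation
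\begin{equation}\label{ric}
4\de|\ep|^3(\ep y_\pm)'+\gamma y_\pm+\de\ep^2\al_\mp y_\pm^2=\al_\pm.
\end{equation}
Here $|\ep|^3=\pm\ep^3$, so \eqref{ric} has the form $y_\pm=\al_\pm+\ep^2(\cdots)$. It therefore has a unique formal power series solution, whose coefficients are polynomials in $(a,b,\de)$. Since $\al_+\al_-=b+2\ep+4a(1-ab)\ep^2$, the series begins
\begin{equation}\label{formal}
\al_\pm(\ep)+(2+b\de)\al_\pm(0)\ep^2+\cdots.
\end{equation}

We claim that this series is asymptotic to $y_\pm$, uniformly in $s$. Let $Y$ be the sum of its terms of degree less than $N$. Then $Y$ satisfies \eqref{ric} up to an error $r$ with $|r|\le C|\ep|^N$ for $|\ep|\le1$, and $\Delta=y_\pm-Y$ obeys
\begin{equation}\label{diff}
4\de|\ep|^3\ep\Delta'+\big[\gamma+4\de|\ep|^3+\de\ep^2\al_\mp(2Y+\Delta)\big]\Delta=-r.
\end{equation}
Choose $\ep_0\le1$, independent of $s$, such that $3C\ep_0^N\le1$ and such that the bracket is at least $\frac12$ whenever $|\ep|\le\ep_0$ and $|\Delta|\le1$. Let $0<\pm\ep_1\le\ep_0$ and $\eta=3C|\ep_1|^N$. Near $\ep=0$ we have $|\Delta|<\eta$. Suppose that, as $\ep$ moves from $0$ to $\ep_1$, there is a first point where $|\Delta|=\eta$. At that point $\ep\Delta\Delta'\ge0$, so multiplying \eqref{diff} by $\Delta$ gives $\eta^2/2\le\eta^2/3$, which is absurd. Nor can the denominator of $y_\pm$ vanish on the way. Indeed, the nontrivial solution $(k,h)$ of \eqref{weq} is nowhere zero, so $|y_\pm|$ would tend to infinity. Thus $|\Delta(\ep_1)|<3C|\ep_1|^N$, and the claim is proved.

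It remains to recover $k$ and $h$ by one integration. Define $L_\pm(\ep)$ for $0<\pm\ep\le\ep_0$ by
\begin{equation}\label{L}
k=\tfrac{\sqrt\pi}2E\,w^{-1/2}e^{L_+}\quad(w>0),\qquad
h=-\tfrac{\sqrt\pi}4|w|^{1/2}e^{\frac{w^3}{12}+\frac{sw}2}e^{L_-}\quad(w<0).
\end{equation}
Then $L_\pm\to0$ as $\ep\to0$, by \eqref{plus} and \eqref{minus}. From \eqref{weq},
\begin{equation*}
\frac{wk_w}k=\frac{b-\al_-y_+}{4\ep},\qquad\frac{wh_w}h=\frac{w^3}4+\frac{sw}2+\frac{\al_+y_--b}{4\ep}.
\end{equation*}
Together with \eqref{formal} this gives
\begin{equation}\label{Lprime}
\pm L_\pm'=\frac{\al_\mp y_\pm-b-2\ep}{4\ep^2}=\kappa+O(\ep),\qquad\kappa=a(1-ab)+\frac b2+\frac{b^2\de}4.
\end{equation}
By the claim, $L_\pm=\kappa|\ep|+\cdots$ has a complete expansion in $\ep$, uniform in $s$, with coefficients polynomial in $(a,b,\de)$. Finally, for $w>0$,
\begin{equation*}
h(s,w)h(s,-w)=\frac{\pi E}{16\la w}\,e^{-\frac{w^3}{12}-\frac{sw}2}\cdot2y_+(\ep)\,e^{L_+(\ep)+L_-(-\ep)}.
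\end{equation*}
Expanding the last product proves the proposition, with $p_0=b$ and $p_1=2(1-ab)+2b\kappa$.
\end{proof}

\section{Expansion of $P(w)$ for large $w$}\label{largeexp}

Let $F(u)=\int_{-\infty}^u\fcal_1(s)\,ds$, and write $\de=|u|^{-3/2}$. We integrate the series for $q$ and $q^2$ termwise and read off the constants of integration from \eqref{bbd}. As $u\to-\infty$, this gives complete series in $\de$,
\begin{equation}\label{EF1}
\begin{aligned}
E(u)&=2^{-1/2}e^{-\frac{\sqrt2}3|u|^{3/2}}\big(1-\tfrac{\sqrt2}{24}\de+\cdots\big),\\
\fcal_1(u)&=\tau_1|u|^{-1/16}e^{g(u)}\big(1-\tfrac{\sqrt2}{48}\de+\cdots\big).
\end{aligned}
\end{equation}
The second series and its remainders can be integrated by repeated use of the identity
\begin{equation*}
\frac d{du}\Big(8|u|^{-p-2}e^{g(u)}\Big)=|u|^{-p}e^{g(u)}\big(1+2\sqrt2\,\de+8(p+2)\de^2\big).
\end{equation*}
The result is again a complete series in $\de$,
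\begin{equation}\label{F}
F(u)=8\tau_1|u|^{-33/16}e^{g(u)}\big(1-\tfrac{97\sqrt2}{48}\de+\cdots\big).
\end{equation}
In particular $F(u)\le Ce^{-|u|^3/24}$ for $u\le0$, while $F(u)\le F(0)+u$ for $u\ge0$. For large $w$, the bound \eqref{global} therefore justifies Fubini's theorem in \eqref{schehr}--\eqref{marginal}:
\begin{equation}\label{single}
P(w)=\int_\R G(u,w)\,du,\qquad G(u,w)=\frac4{\pi^2}F(u)h(u,w)h(u,-w).
\end{equation}

\subsection{Localization}
Put $\nu=w^{3/4}$ and $u=-2\sqrt w\,x$. By \eqref{global}, the half-line $u\ge0$ contributes $O(e^{-w^3/12})$ to \eqref{single}, and for $x\ge0$
\begin{equation*}
|G|\le C\exp\Big(-\tfrac{w^3}{12}+\nu^2\big(x-\tfrac13x^3\big)+C\nu^{2/3}x\Big).
\end{equation*}
Moreover,
\begin{equation}\label{phase}
x-\tfrac13x^3=\tfrac23-\tfrac13(x-1)^2(x+2)\le\tfrac23-\tfrac23(x-1)^2,\qquad x\ge0.
\end{equation}
So the whole region $|x-1|\ge\frac12$ contributes $O(e^{-w^3/12+3\nu^2/5})$. Because $\frac35<\frac23$, this is negligible to all orders in \eqref{Pexp} below.

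\subsection{The Laplace integral}
For $|x-1|\le\frac12$, both $\de=(2x)^{-3/2}/\nu$ and $\ep=(2x)^{1/2}/\nu$ are of order $1/\nu$. Multiplying the expansions in Proposition \ref{product}, \eqref{ab}, \eqref{EF1} and \eqref{F}, we get uniformly in $x$
\begin{equation*}
G=\frac{\tau_1}{\pi w}\,|u|^{-41/16}\,e^{-\frac{w^3}{12}+\nu^2(x-\frac13x^3)-2\nu x^{3/2}}\bigg(\sum_{n=0}^{N-1}\frac{c_n(x)}{\nu^n}+O(\nu^{-N})\bigg),
\end{equation*}
where the $c_n$ are Laurent polynomials in $x^{1/2}$ and $c_0=1$. Since $p_1/p_0=2\sqrt2+O(\de)$,
\begin{equation*}
\frac{c_1(x)}\nu=2\sqrt2\,\ep-\sqrt2\Big(\frac14+\frac1{24}+\frac{97}{48}\Big)\de=\frac1\nu\Big(4x^{1/2}-\frac{37}{32}x^{-3/2}\Big).
\end{equation*}

Now set $x=1+z/\nu$, so that
\begin{equation*}
\nu^2\big(x-\tfrac13x^3\big)-2\nu x^{3/2}=\tfrac23\nu^2-2\nu-z^2-3z-\frac1\nu\Big(\frac{z^3}3+\frac{3z^2}4\Big)+O\Big(\frac{|z|^3}{\nu^2}\Big).
\end{equation*}
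By \eqref{phase} and the convexity of $x^{3/2}$, the left side is at most $\frac23\nu^2-2\nu-\frac23z^2-3z$. Hence the range $|z|\ge\nu^{1/4}$ is also negligible to all orders. For $|z|\le\nu^{1/4}$ we factor out $e^{-z^2-3z}$ and apply Taylor's theorem in $1/\nu$ to the remaining factors that depend on $x$. The coefficients are polynomials $R_n(z)$, the remainder is $O(\nu^{-N}(1+|z|)^{3N})$, and
\begin{equation*}
R_0=1,\qquad R_1(z)=\frac{91}{32}-\frac{41}{16}z-\frac34z^2-\frac13z^3.
\end{equation*}
Using $|du|=2w^{-1/4}dz$ and extending the Gaussian integrals to $\R$, we obtain
\begin{equation}\label{Pexp}
P(w)=\frac{\tau_1\,e^{-\frac{w^3}{12}+\frac23\nu^2-2\nu}}{2^{25/16}\,\pi\,w^{81/32}}\bigg(\sum_{n=0}^{N-1}\frac1{\nu^n}\int_\R R_n(z)e^{-z^2-3z}dz+O(\nu^{-N})\bigg).
\end{equation}
The weight $e^{-z^2-3z}$ has mass $\sqrt\pi\,e^{9/4}$, and its first three normalized moments are $-\frac32$, $\frac{11}4$ and $-\frac{45}8$. The average of $R_1$ is thus $\frac1{32}(91+123-66+60)=\frac{13}2$, and
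\begin{equation*}
P(w)=\frac{\tau_1e^{9/4}}{2^{25/16}\sqrt\pi}\,w^{-81/32}e^{-\frac{w^3}{12}+\frac23w^{3/2}-2w^{3/4}}\Big(1+\frac{13}{2w^{3/4}}+\cdots\Big),
\end{equation*}
with a complete series in $w^{-3/4}$.

For $w=2^{4/3}t$ we have $w^{3/4}=2t^{3/4}$, and the exponent becomes $-\frac43\varphi(t)$. By \eqref{marginal}, the prefactor of $\hat P(t)$ is $2^{\frac43-\frac{27}8-\frac{25}{16}}\pi^{-1/2}e^{9/4}\tau_1=\tau$. This proves Theorem \ref{main}.\qed

\section{Proof of Corollary \ref{main2}}\label{proofcor}

Let $S(t)=\frac\tau2e^{-\frac43\varphi(t)}t^{-145/32}\big(1+\frac{13}4t^{-3/4}\big)$. Since $\frac43\varphi'(t)=4t^2(1+O(t^{-3/2}))$, Theorem \ref{main} gives
\begin{equation*}
2\hat P(t)=-S'(t)\big(1+O(t^{-3/2})\big).
\end{equation*}
The density $\hat P$ is even by \eqref{schehr}, so integration over $(t,\infty)$ yields $\mathbb P(|\tcal|>t)=S(t)(1+O(t^{-3/2}))$.\qed

\appendix

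\section{The constants of Bothner and Liechty}\label{app}

This appendix is not needed for the proofs. It identifies the two steps in \cite[Section 4]{BL} which account for the different constants.

First, the decomposition $P=P_1+P_2$ at the start of that section omits the factor $4/\pi^2$ of \eqref{schehr}.

Second, let $h_0$ be the function obtained from $h$ when $m_+$ is replaced by $1$. It is called $a$ in \cite{BL}. The terms $P_1$ and $P_2$ come from the two terms of
\begin{equation*}
h(s,-w)=h_0(s,-w)+\int_0^\infty h_0(s+2x,-w)K_+(x)\,dx.
\end{equation*}
In the evaluation of $P_2$, the function $K_+(x)$ is replaced by $K_+(0)\sim s^2/4$. For $s\sim-2\sqrt w$ this amounts to $h/h_0\approx1+K_+(0)/w\to2$. The true limit is different. When $s<0$ and $|s|$ is of order $\sqrt w$, formula \eqref{neg} with $m_+=1$ reduces to the Fourier transform of a Gaussian:
\begin{equation*}
h_0(s,-w)=-\tfrac{\sqrt\pi}4w^{1/2}e^{-\frac{w^3}{12}-\frac{sw}2-\frac{s^2}{4w}}\big(1+O(w^{-3/2})\big).
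\end{equation*}
Comparing with \eqref{L} and \eqref{Lprime}, where $\kappa=2^{-1/2}+O(\de)$, we find
\begin{equation}\label{ratio}
\frac{h(s,-w)}{h_0(s,-w)}=\exp\bigg(\frac{s^2}{4w}+\frac{\sqrt{|s|/2}}w\bigg)\big(1+O(w^{-3/2})\big).
\end{equation}
For $s\sim-2\sqrt w$ this tends to $e$, so $K_+$ cannot be treated as constant on the scale $x\sim1/w$. The two corrections multiply the prefactor by $\frac4{\pi^2}\cdot\frac e2$, which is exactly the ratio of our $\tau$ to that of \cite{BL}.

Formula \eqref{ratio} also provides a check on the next coefficient. At the critical point $s=-2\sqrt w\,(1-\frac32w^{-3/4}+\cdots)$ of \cite{BL}, the ratio equals $e\,(1-2w^{-3/4}+\cdots)$. The first coefficient computed there for $P_1$ is $\frac{17}2$, and $\frac{17}2-2=\frac{13}2$ is the value found in Section \ref{largeexp}.

\end{document}
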